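\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mag}{\mathit{Mag}}
\newcommand{\Sab}{\mathit{Sab}}
\newcommand{\PSol}{\mathcal{P}\text{-}\mathrm{Sol}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\typ}{type}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-associative descent algebras by extension of scalars}
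\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'erez-Izquierdo attached an algebra of symmetric functions to each cocommutative connected Hopf operad and each set of identities. He identified it with its own convolution descent algebra, with an analogue of Solomon's descent algebra and, under a splitting hypothesis, with a universal enveloping algebra. We give a short proof of these isomorphisms, internal products included. Convolution is an extension of scalars, so symmetric functions act on every Hopf algebra that satisfies the identities, and both descent algebras can be read off from this action. We also replace the splitting hypothesis by the existence of a nonzero binary operation.
\end{abstract}

\maketitle

\section{Introduction}

The descent algebra of the symmetric groups has several faces. Solomon \cite{Sol} found it inside the group algebras, and it is a Hopf subalgebra of the Malvenuto--Reutenauer algebra \cite{MR}. It is also the algebra of noncommutative symmetric functions, which is the enveloping algebra of a free Lie algebra \cite{GKLLRT}. Finally, it acts by convolution on graded cocommutative bialgebras \cite{Pat,Reu}; see \cite{Gri} for what happens without cocommutativity.

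These descriptions survive the loss of associativity. For Sabinin algebras, the description by convolution was announced by Mostovoy, P\'erez-Izquierdo and Shestakov in the introduction of \cite{MPS}. The general statement is the main result of P\'erez-Izquierdo's paper \cite[Corollaries 4.14, 4.17, 5.1 and 5.3]{PI}. For a cocommutative connected Hopf operad $\cP$ and a set of identities $\Omega$, which may involve the coproduct, there are isomorphisms of Hopf $\cP$-algebras
\begin{equation}\label{eq:main}
\Sigma^{\cP_\Omega(E)}\;\cong\;\cP_\Omega(E)\;\cong\;\PSol_\Omega\;\cong\;U(\cL_{\partial\Omega}\{\bX\}).
\end{equation}
From left to right, these are a convolution algebra, the algebra of symmetric functions, a Solomon-type algebra, and the enveloping algebra of a relatively free algebra over $\cL=\Prim\cP$. Composition in the first corresponds to a combinatorial product $\bullet$ in the third. The last isomorphism is obtained under Loday's splitting hypothesis (H2epi).

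The proof in \cite{PI} treats the isomorphisms separately. The first uses a normal form in an auxiliary prop and a Mackey formula for its elements. The second applies Livernet's symmetrization theorem \cite{Liv} to a Hopf operad extracted from that prop, and decomposes the relations according to partitions. A second Mackey formula matches the internal products. The third isomorphism uses Loday's structure theorem \cite{Lod}. An earlier, partial treatment by bases of logarithms is mentioned in \cite[Section 5]{PI}.

Our aim is to prove \eqref{eq:main} in the same generality without any of these steps. If $D$ is a finite-dimensional subcoalgebra of a Hopf $\cP$-algebra $H$, then $\Hom(D,H)$ is just $H$ with scalars extended to the commutative ring $D^*$. It therefore inherits the coproduct and the identities of $H$, and there is nothing to compute. This gives an action $u\circ x$ of $\cP_\Omega(E)$ on every $H$ satisfying $\Omega$. The convolution algebra is the regular representation, and Solomon's algebra is, in each degree, the orbit of one element. The last isomorphism only needs a natural projection onto primitive elements, which the action provides as soon as $\cP(2)\neq0$.

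Several ingredients have known sources. Viewing the identity map as a group-like element, and recovering descent classes by acting on a multilinear word, are standard for tensor algebras \cite{Reu}. The universal property of the generators $e_n$ is that of divided power sequences; see \cite{Haz}. To prove injectivity we evaluate at $e_n$ and forget labels, and both devices come from \cite{PI}. The only outside theorem in our proofs is the local finiteness of coalgebras. The results quoted from \cite{Liv,Lod,PI07,SU} serve only to match our statements with the terminology of \cite{PI}.

Sections~\ref{sec:notation} and~\ref{sec:free} contain the definitions. Section~\ref{sec:descent} proves the first two isomorphisms and compares the internal products (Corollary~\ref{cor:main}). Section~\ref{sec:enveloping} deals with enveloping algebras (Corollaries~\ref{cor:four} and~\ref{cor:sabinin}), and Section~\ref{sec:mag} illustrates the case without identities. The structure theorems of \cite[Section 6]{PI} for the ambient Malvenuto--Reutenauer-type algebra are independent of \eqref{eq:main} and are not treated here.

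\section{Notation for Hopf operads and pseudo-compositions}\label{sec:notation}

The field $\K$ has characteristic zero, and coalgebras are coassociative, cocommutative and counital. We fix a symmetric operad $\cP$ in the category of such coalgebras. It is assumed connected: $\cP(0)=\K1_0$ and $\cP(1)=\K1_1$, with $1_0$ group-like. The condition on $\cP(1)$ is needed only for Proposition~\ref{prop:exist}. The operad of unital non-associative algebras, with group-like monomials, is denoted by $\Mag$.

By a \emph{Hopf $\cP$-algebra} we mean a graded $\cP$-algebra $H=\bigoplus_{n\ge0}H_n$ with $H_0=\K1$, where $1$ is the value of $1_0$, which is also a graded coalgebra such that $\Delta$ and $\epsilon$ are morphisms of $\cP$-algebras. Thus
\[
\Delta\,p(x_1,\dots,x_r)=\sum p_{(1)}(x_{1(1)},\dots,x_{r(1)})\otimes p_{(2)}(x_{1(2)},\dots,x_{r(2)}).
\]
Morphisms preserve the degree, and $\I_n$ is the projection of $H$ onto $H_n$. The same definitions make sense over a commutative $\K$-algebra $R$, and $R\otimes H$ is a Hopf $\cP$-algebra over $R$.

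If $W\subseteq H$ is a graded coideal and $(W)$ is the ideal it generates, then $H/(W)$ is a Hopf $\cP$-algebra. Indeed, the algebra morphisms $H\to H/(W)\otimes H/(W)$ and $H\to\K$ induced by $\Delta$ and $\epsilon$ vanish on $W$.

We put $[n]=\{1,\dots,n\}$. A \emph{pseudo-composition} $\pi\models A$ of a finite set $A$ is a tuple $(\pi_1,\dots,\pi_r)$ of disjoint, possibly empty, sets with union $A$. We write $\typ(\pi)=(|\pi_1|,\dots,|\pi_r|)$ and $\pi|_S=(\pi_1\cap S,\dots,\pi_r\cap S)$. For $\pi\models[n]$, the permutation $\sigma^\pi\in\bS_n$ lists $\pi_1,\dots,\pi_r$ in turn, each in increasing order.

\section{Identities and the relatively free algebra $\cP_\Omega(C)$}\label{sec:free}

\subsection{Terms and identities}
A \emph{term} is an operation $H^{\otimes k}\to H$ built from the elements of $\cP$, the maps $\Delta$ and $\epsilon$, and permutations of tensor factors, by composition, tensor product and linear combination. When $\cP=\Mag$ we also allow the two divisions, which are defined by induction on the degree of $x$ by
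\[
\sum x_{(1)}(x_{(2)}\backslash y)=\epsilon(x)y=\sum(y/x_{(1)})x_{(2)}.
\]
By construction, terms commute with morphisms and with extension of scalars, and they respect any multigrading that the structure maps respect.

We fix a set $\Omega$ of terms and write $\Omega(H)$ for the span of their values on $H$. We say that $H$ \emph{satisfies} $\Omega$ if $\Omega(H)=0$. Our only assumption is that
\begin{equation}\label{eq:coideal}
\Omega(H)\text{ is a coideal of }H\text{ for every Hopf $\cP$-algebra }H.
\end{equation}
The next two examples are the cases considered in \cite{PI}.

\begin{example}
In \cite{PI} the coproduct of $\cP$ is extended to formal terms by declaring $\Delta$, $\epsilon$ and the permutations group-like, and $\Omega$ is required to span a coideal in each arity. This implies \eqref{eq:coideal}, because
\[
\Delta h(\mathbf{x})=\sum h_{(1)}(\mathbf{x}_{(1)})\otimes h_{(2)}(\mathbf{x}_{(2)}),\qquad \epsilon h(\mathbf{x})=\epsilon(h)\epsilon(\mathbf{x})\qquad(\mathbf{x}\in H^{\otimes k}).
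\]
These formulas hold for $h\in\cP$ by definition, and for $\Delta$, $\epsilon$ and permutations because these are coalgebra morphisms. They pass to composites and tensor products.
\end{example}

\begin{example}\label{ex:loops}
Let $\cP=\Mag$. The map $x\otimes y\mapsto\sum x_{(1)}\otimes x_{(2)}y$ is a unitriangular coalgebra automorphism of $H\otimes H$, with inverse $x\otimes y\mapsto\sum x_{(1)}\otimes x_{(2)}\backslash y$. So $\backslash$, and likewise $/$, is a coalgebra morphism. Every loop word then gives a coalgebra morphism $H^{\otimes k}\to H$, where $\Delta$ repeats a variable and $\epsilon$ omits one. The image of a difference of coalgebra morphisms is a coideal. Hence any set of loop identities, such as the Moufang identity, satisfies \eqref{eq:coideal}.
\end{example}

\subsection{The algebra $\cP_\Omega(C)$}
Let $C$ be a graded coalgebra with $C_0=\K1$, where $1$ is group-like. Let $\cP(C)$ be the free $\cP$-algebra on $\bigoplus_{n\ge1}C_n$, with its unit identified with $1\in C_0$. The coproduct and counit of $C$ extend to algebra morphisms, which make $\cP(C)$ a Hopf $\cP$-algebra. By \eqref{eq:coideal},
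\[
\cP_\Omega(C):=\cP(C)\big/\bigl(\Omega(\cP(C))\bigr)
\]
is a Hopf $\cP$-algebra. It satisfies $\Omega$ and is functorial in $C$.

In \cite{PI} one divides instead by the span of the values, at elements of $C$, of the consequences of $\Omega$ (its composites with other terms). This is the same quotient: that span is an ideal containing $\Omega(\cP(C))$, and it vanishes in $\cP_\Omega(C)$.

\section{Symmetric functions and the two descent algebras}\label{sec:descent}

\subsection{The action of symmetric functions}
Let $E$ be the coalgebra with basis $e_0=1,e_1,e_2,\dots$, where $e_n$ has degree $n$ and $\Delta e_n=\sum_{i=0}^ne_i\otimes e_{n-i}$. We abbreviate
\[
F:=\cP(E),\qquad J:=(\Omega(F)),\qquad N:=\cP_\Omega(E)=F/J,
\]
and $p(e_I):=p(e_{i_1},\dots,e_{i_r})$ for $I=(i_1,\dots,i_r)$. The elements of $N$ are the \emph{symmetric functions}.

For a Hopf $\cP$-algebra $H$, the space $\End(H)$ is a $\cP$-algebra under convolution, with unit $\I_0$. The \emph{descent algebra} $\Sigma^H$ is the image of the algebra morphism $F\to\End(H)$ given by $e_n\mapsto\I_n$. We write $u\circ x$ for the value at $x\in H$ of the image of $u\in F$. By definition,
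\begin{equation}\label{eq:action}
e_n\circ x=\I_n(x),\qquad p(u_1,\dots,u_r)\circ x=\sum p(u_1\circ x_{(1)},\dots,u_r\circ x_{(r)}).
\end{equation}
So the operator $x\mapsto u\circ x$ commutes with morphisms and with extension of scalars. If $u\in F_n$, it preserves $H_n$ and kills the other components. Taking $u=p(e_I)$ and $x=e_n\in F$ in \eqref{eq:action}, we get
\begin{equation}\label{eq:unit}
u\circ e_n=u\qquad(u\in F_n).
\end{equation}

\begin{theorem}\label{thm:convolution}
The assignment $e_n\mapsto\I_n$ defines an isomorphism of $\cP$-algebras $\varphi\colon N\to\Sigma^N$. The product $\circ$ is well defined and associative on $N$, and $\varphi(u\circ v)=\varphi(u)\varphi(v)$.
\end{theorem}

In particular, $\Sigma^N$ is closed under composition. It has a unique Hopf $\cP$-algebra structure with $\Delta\I_n=\sum\I_i\otimes\I_{n-i}$, and $\varphi$ preserves this structure. We deduce the theorem from a lemma on which the rest of the paper also relies.

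\begin{lemma}\label{lem:key}
Let $H$ be a Hopf $\cP$-algebra, $x\in H$ and $u,v\in F$. Then:
\begin{enumerate}
\item[(a)] $\Delta(u\circ x)=\sum(u_{(1)}\circ x_{(1)})\otimes(u_{(2)}\circ x_{(2)})$;
\item[(b)] $(u\circ v)\circ x=u\circ(v\circ x)$;
\item[(c)] if $H$ satisfies $\Omega$, then $J\circ x=0$, so that $N$ acts on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of a coalgebra over a field lies in a finite-dimensional subcoalgebra \cite[Theorem 2.2.1]{Swe}. Choose such a $D\subseteq H$ containing $x$. The algebra $R:=D^*$ is commutative, and
\[
R\otimes H=\Hom(D,H),\qquad(R\otimes H)\otimes_R(R\otimes H)=\Hom(D,H\otimes H).
\]
Under these identifications, $\cP$ acts by convolution, the coproduct of $f$ is the composite $\Delta f$, and $f\otimes_Rg$ is the composite $(f\otimes g)\Delta$.

Let $g_n:=\I_n|_D\in R\otimes H_n$. Then $g_0$ is the unit, and $\Delta g_n=\sum g_i\otimes_Rg_{n-i}$ because the coproduct of $H$ is graded. Hence $e_n\mapsto g_n$ extends to a morphism
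\[
\alpha\colon R\otimes F\longrightarrow R\otimes H
\]
of Hopf $\cP$-algebras over $R$, and $\alpha(v)(y)=v\circ y$ for $v\in F$ and $y\in D$. Like any morphism, $\alpha$ commutes with $\Delta$, with the action of $u$, and with every $\omega\in\Omega$:
\begin{gather*}
\Delta\alpha(u)=\sum\alpha(u_{(1)})\otimes_R\alpha(u_{(2)}),\qquad\alpha(u\circ v)=u\circ\alpha(v),\\
\alpha(\omega(v_1,\dots,v_k))=\omega(\alpha(v_1),\dots,\alpha(v_k)).
\end{gather*}
Here $u$ acts on $R\otimes H$ through the second factor. Evaluating the first two equations at $x$ gives (a) and (b). If $H$ satisfies $\Omega$, then so does $R\otimes H$, and the third equation gives $\alpha(J)=0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convolution}]
Apply Lemma~\ref{lem:key} to $H=N$. By (c), $\varphi$ and $\circ$ are well defined. By (b), $\circ$ is associative and corresponds to composition. The map $\varphi$ is onto by definition. It is injective because, by \eqref{eq:unit}, $\varphi(u)(e_n)$ is the component of degree $n$ of $u$.
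\end{proof}

\begin{remark}
The splitting formula of \cite{PI} is \eqref{eq:action}. The Mackey formula, which we shall not need, is the special case
\[
q(e_{k_1},\dots,e_{k_m})\circ p(e_I)=\sum q\bigl(p_{(1)}(e_{I_1}),\dots,p_{(m)}(e_{I_m})\bigr).
\]
The sum runs over the decompositions $I=I_1+\dots+I_m$ into vectors of non-negative integers such that the entries of $I_j$ add up to $k_j$.
\end{remark}

\subsection{Labelled symmetric functions and Solomon's algebra}
Let $B$ be the coalgebra with a basis $b_A$ indexed by the finite sets $A$ of positive integers, where
\[
\deg b_A=|A|,\qquad b_\emptyset=1,\qquad\Delta b_A=\sum_{S\subseteq A}b_S\otimes b_{A\setminus S}.
\]
Put $M:=\cP_\Omega(B)$. This algebra is multigraded, the multidegree of $b_A$ being the indicator function of $A$. The component $M_A$ of that multidegree is spanned by the elements
\[
p\pi:=p(b_{\pi_1},\dots,b_{\pi_r})\qquad(p\in\cP(r),\ \pi\models A).
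\]
Let $T:=\bigoplus_{n\ge0}M_{[n]}$. Permutations of the labels act on $B$, hence on $M$. If $|A|=n$, the increasing bijection $[n]\to A$ therefore gives a bijection $M_{[n]}\to M_A$. We denote it by $y\mapsto y^A$ and its inverse by $\st$.

The $\bS$-module $T$ is the twisted algebra $\cP_\Omega(E^\tau)$ of \cite{PI}, written with labels instead of shuffles. Our $p\pi$ is written there as $p\otimes e_{i_1}\otimes\dots\otimes e_{i_r}\otimes(\sigma^\pi)^{-1}$, where $(i_1,\dots,i_r)=\typ(\pi)$, and $\Delta b_{[n]}$ is the twisted coproduct of $e_n$. In both notations, the relations in degree $n$ are the values of the consequences of $\Omega$ at $(b_{\pi_1},\dots,b_{\pi_k})$ for $\pi\models[n]$.

The \emph{symmetrized} operations on $T$ are defined, for $y_j\in M_{[n_j]}$, $n=\sum n_j$ and $y\in M_{[n]}$, by
\[
\hat p(y_1,\dots,y_r):=\sum_{\substack{\pi\models[n]\\ \typ(\pi)=(n_1,\dots,n_r)}}p(y_1^{\pi_1},\dots,y_r^{\pi_r}),
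\qquad
\hat\Delta y:=\sum_{i=0}^n(\mathrm{id}\otimes\st)\Delta_iy,
\]
where $\Delta_iy$ is the component of $\Delta y$ in $M_{[i]}\otimes M_{[n]\setminus[i]}$. With them $T$ satisfies the axioms of a Hopf $\cP$-algebra other than cocommutativity \cite[\S\S2.3, 3.1]{Liv}, although the proof below does not use this.

\begin{definition}[\cite{PI}]
\emph{Solomon's descent algebra} $\PSol_\Omega\subseteq T$ is the span of the elements
\[
D^p_{\le I}:=\sum_{\pi\models[n],\ \typ(\pi)=I}p\pi\qquad(p\in\cP(r),\ I=(i_1,\dots,i_r),\ n=i_1+\dots+i_r).
\]
Its internal product $\bullet$ is zero between different degrees. In degree $n$ it is computed term by term from the rule
\begin{equation}\label{eq:bullet}
p\pi\bullet q\pi':=\sum p\bigl(q_{(1)}\pi'|_{\sigma(\pi_1)},\dots,q_{(r)}\pi'|_{\sigma(\pi_r)}\bigr),\qquad\sigma=\sigma^{\pi'}.
\end{equation}
\end{definition}

On all of $T$, the rule \eqref{eq:bullet} may depend on the chosen expressions. That it is well defined on $\PSol_\Omega$ is part of the next statement.

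\begin{theorem}\label{thm:solomon}
For $u\in N_n$ put $\psi(u):=u\circ b_{[n]}$. Then $\psi(p(e_I))=D^p_{\le I}$, the space $\PSol_\Omega$ is closed under the operations $\hat p$ and $\hat\Delta$, and $\psi\colon N\to\PSol_\Omega$ is an isomorphism of Hopf $\cP$-algebras. Moreover, $\bullet$ is well defined on $\PSol_\Omega$, and $\psi(u\circ v)=\psi(u)\bullet\psi(v)$.
\end{theorem}

\begin{proof}
The map $\psi$ is well defined by Lemma~\ref{lem:key}(c). By \eqref{eq:action}, $p(e_I)\circ b_A$ is the sum of the $p\pi$ over all $\pi\models A$ of type $I$. Hence $\psi(p(e_I))=D^p_{\le I}$, the image of $\psi$ is $\PSol_\Omega$, and $u\circ b_A=\psi(u)^A$ for $u\in N_{|A|}$.

\emph{Injectivity.} The map $b_A\mapsto|A|!\,e_{|A|}$ is a coalgebra morphism $B\to E$, since $\binom ni\,i!\,(n-i)!=n!$. It induces a morphism $\rho\colon M\to N$. For $u\in N_n$, \eqref{eq:unit} gives
\[
\rho(\psi(u))=u\circ\rho(b_{[n]})=n!\,u\circ e_n=n!\,u.
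\]

\emph{Operations.} Let $u_j\in N_{n_j}$. By \eqref{eq:action},
\[
\psi(p(u_1,\dots,u_r))=\sum_{\typ(\pi)=(n_1,\dots,n_r)}p(u_1\circ b_{\pi_1},\dots,u_r\circ b_{\pi_r})=\hat p(\psi(u_1),\dots,\psi(u_r)).
\]

\emph{Coproduct.} For $u\in N_n$, Lemma~\ref{lem:key}(a) gives
\[
\Delta_i\psi(u)=\sum(u_{(1)}\circ b_{[i]})\otimes(u_{(2)}\circ b_{[n]\setminus[i]}).
\]
Only the part of $\Delta u$ of bidegree $(i,n-i)$ contributes. Applying $\mathrm{id}\otimes\st$ and summing over $i$, we get $\hat\Delta\psi(u)=(\psi\otimes\psi)\Delta u$.

\emph{Internal product.} For $\pi'\models[n]$, the coproduct of $q\pi'$ with $r$ factors is
\[
\sum_{(\pi_1,\dots,\pi_r)\models[n]}\ \sum q_{(1)}\pi'|_{\pi_1}\otimes\dots\otimes q_{(r)}\pi'|_{\pi_r}.
\]
Sum \eqref{eq:bullet} over all $\pi$ of type $I$. Since $\sigma$ merely permutes these $\pi$, it can be omitted, and comparison with \eqref{eq:action} gives $D^p_{\le I}\bullet q\pi'=p(e_I)\circ q\pi'$. Thus $\psi(u)\bullet y=u\circ y$ for $u\in N_n$ and $y\in M_{[n]}$. As $\psi$ is injective, this depends only on $\psi(u)$ and $y$. Finally, for $u,v\in N_n$, Lemma~\ref{lem:key}(b) gives
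\[
\psi(u)\bullet\psi(v)=u\circ(v\circ b_{[n]})=\psi(u\circ v).
\]
For $u$ and $v$ of different degrees, both sides vanish.
\end{proof}

\begin{corollary}\label{cor:main}
The maps $\varphi$ and $\psi$ give isomorphisms of Hopf $\cP$-algebras
\[
\Sigma^{\cP_\Omega(E)}\cong\cP_\Omega(E)\cong\PSol_\Omega,
\]
under which composition, $\circ$ and $\bullet$ correspond to one another.
\end{corollary}

\begin{remark}
In \cite{PI} labels are forgotten by $b_A\mapsto e_{|A|}$, which is not a coalgebra morphism. The factorials make $\rho$ a morphism, and this is why we need no information about the ideal of relations.
\end{remark}

\begin{remark}
If $\pi\models[n]$ has type $I$, the sum of all relabellings of $p\pi$ by $\bS_n$ is $i_1!\cdots i_r!\,D^p_{\le I}$. So $\PSol_\Omega$ consists of the invariants of $T$. For the associative operad this is Bidigare's description of the descent algebra \cite{Bid}; see also \cite{PS}. From this viewpoint $\psi\rho$ is a norm map, as in \cite[Chapter 15]{AM}.
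\end{remark}

\section{Example: enveloping algebras and Sabinin algebras}\label{sec:enveloping}

Let $\cL=\Prim\cP$ be the suboperad of those operations that send primitive elements to primitive elements. Let $U$ be the left adjoint of the restriction functor from $\cP$-algebras to $\cL$-algebras. The coproduct of $U(\mathfrak g)$ is the one for which the elements of $\mathfrak g$ are primitive.

Write $\cP\{\bX\}$ and $\cL\{\bX\}$ for the free algebras on a set $\bX$ of primitive generators of positive degrees. Then $\Prim(\cP\{\bX\})=\cL\{\bX\}$. Indeed, $\cL(r)$ is the kernel of the reduced coproduct on the multilinear part $\cP(r)$, and the functor $-\otimes_{\bS_r}(\K\bX)^{\otimes r}$ is exact in characteristic zero. For a graded subspace $Y\subseteq\cL\{\bX\}$, comparison of universal properties gives
\begin{equation}\label{eq:presentation}
U\bigl(\cL\{\bX\}/(Y)\bigr)=\cP\{\bX\}/(Y),
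\end{equation}
with an $\cL$-ideal on the left and a $\cP$-ideal on the right.

\begin{definition}
A \emph{primitive projector} is a family of degree-preserving linear projections $\ell$ of $H$ onto $\Prim H$, one for each Hopf $\cP$-algebra $H$, which commutes with morphisms.
\end{definition}

The hypothesis (H2epi) says that the canonical coalgebra map from a free $\cP$-algebra on primitive generators to the symmetric coalgebra has a natural coalgebra section. Under it, Loday's versal idempotent is a primitive projector \cite[Chapter 2]{Lod}. It is the one used in \cite{PI} to define the last algebra in \eqref{eq:main}. We allow any primitive projector.

\begin{theorem}\label{thm:enveloping}
Let $\ell$ be a primitive projector, $x_n:=\ell(e_n)\in F$ and $\bX:=\{x_1,x_2,\dots\}$. Then $F=\cP\{\bX\}$, and there is an isomorphism of Hopf $\cP$-algebras
\[
N\cong U(\cL_{\partial\Omega}\{\bX\}),\qquad\text{where}\quad\cL_{\partial\Omega}\{\bX\}:=\cL\{\bX\}\big/\bigl(\ell(\Omega(F))\bigr).
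\]
\end{theorem}

\begin{proof}
In the Hopf $\cP$-algebra $F/(e_1,\dots,e_{n-1})$ the class of $e_n$ is primitive, hence fixed by $\ell$. So $x_n-e_n$ lies in $(e_1,\dots,e_{n-1})$ and, having degree $n$, is a polynomial in $e_1,\dots,e_{n-1}$. The substitution $e_n\mapsto x_n$ is thus unitriangular, and $\bX$ freely generates $F$.

By \eqref{eq:presentation}, it remains to show that $J':=(\ell(\Omega(F)))$ equals $J$. Since $\ell$ commutes with $F\to N$, we have $J'\subseteq J$. The ideal $J'$ is generated by homogeneous primitive elements, so $F/J'$ is a Hopf $\cP$-algebra. The image $W$ of $\Omega(F)$ in it is a graded coideal with $\ell(W)=0$. Suppose that $w\in W$ is a nonzero homogeneous element of least degree $n$. Then $n\ge1$, and the components of $\Delta w$ of bidegree $(i,n-i)$ vanish for $0<i<n$. So $w$ is primitive and $w=\ell(w)=0$, a contradiction. Hence $W=0$ and $J\subseteq J'$.
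\end{proof}

Corollary~\ref{cor:main} and Theorem~\ref{thm:enveloping} prove \eqref{eq:main} under the hypotheses of \cite{PI}. The next result makes (H2epi) unnecessary. It uses the Newton relations of \cite{GKLLRT}. For $\cP=\Mag$, the resulting projector is the non-associative Dynkin operator of \cite[\S3.1]{MPS} divided by the degree.

\begin{proposition}\label{prop:exist}
A primitive projector exists if and only if $\cP(2)\neq0$.
\end{proposition}

\begin{proof}
If $\cP(2)=0$, then $F_2=\K e_2$ contains no nonzero primitive element, and Theorem~\ref{thm:enveloping} rules out a projector.

Let $\cP(2)\neq0$. Call an element of $F$ \emph{decomposable} if it is a linear combination of elements $p(e_{i_1},\dots,e_{i_r})$ with $r\ge2$ and all $i_j\ge1$. It is enough to find primitive elements $z_n\in F_n$, for $n\ge1$, with $z_n-e_n$ decomposable. Indeed, put $\ell(1):=0$ and $\ell(x):=z_n\circ x$ for $x\in H_n$. Then $\ell(x)$ is primitive by Lemma~\ref{lem:key}(a). By \eqref{eq:action}, decomposable elements kill primitive ones, so $\ell$ fixes $\Prim H$.

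Suppose first that $\cP(2)$ contains a group-like element $m$, and write $xy:=m(x,y)$. Then $\Delta$ is multiplicative. Also $1$ is a unit, because $m(1_0,1_1)$ and $m(1_1,1_0)$ are group-like in $\cP(1)=\K1_1$. Define $z_n$ recursively by $ne_n=\sum_{i=1}^ni\,e_{n-i}z_i$, so that $z_n-e_n$ is decomposable. The series $e=\sum e_nt^n$ and $z=\sum nz_nt^n$ satisfy $te'=ez$ and $\Delta e=e\otimes e$. Therefore
\[
(e\otimes e)\,\Delta z=\Delta(te')=te'\otimes e+e\otimes te'=(e\otimes e)(z\otimes1+1\otimes z).
\]
Left multiplication by $e\otimes e$ is the identity modulo $t$, so it is injective. Thus every $z_n$ is primitive.

In general, choose a nonzero finite-dimensional subcoalgebra $D\subseteq\cP(2)$ and a residue field $\K'$ of $D^*$. The quotient map $D^*\to\K'$ is a group-like element of $\K'\otimes D$, so suitable elements $z_n$ exist in $\K'\otimes F$. Now apply $\lambda\otimes\mathrm{id}$, where $\lambda\colon\K'\to\K$ is $\K$-linear and $\lambda(1)=1$. This map fixes $e_n$ and preserves both primitivity and decomposability.
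\end{proof}

\begin{corollary}\label{cor:four}
If $\cP(2)\neq0$, then primitive projectors exist, and \eqref{eq:main} holds for each of them.
\end{corollary}

For $\cP=\Mag$, the operad $\cL$ is the operad $\Sab$ of Sabinin algebras and $U$ is their universal enveloping algebra \cite{SU,PI07}. In view of Example~\ref{ex:loops}, we obtain the following case.

\begin{corollary}\label{cor:sabinin}
For every set $\Omega$ of loop identities,
\[
\Sigma^{\Mag_\Omega(E)}\cong\Mag_\Omega(E)\cong\Mag\text{-}\mathrm{Sol}_\Omega\cong U(\Sab_{\partial\Omega}\{\bX\}).
\]
In particular, $U(\Sab_{\partial\Omega}\{\bX\})$ carries an associative internal product.
\end{corollary}

\section{The case of the free non-associative algebra}\label{sec:mag}

Take $\cP=\Mag$ and $\Omega=\emptyset$. Then $N=\K\{\bX\}$ is the free unital non-associative algebra on primitive generators of degrees $1,2,\dots$. The space $M_{[n]}$ has a basis of planar binary trees whose leaves carry disjoint nonempty sets with union $[n]$. These are the compermutations of \cite{PI}, and $T$ is the Malvenuto--Reutenauer-type algebra that they span. Corollary~\ref{cor:main} identifies $\K\{\bX\}$ with $\Sigma^{\K\{\bX\}}$ and with the Solomon subalgebra of $T$, internal products included. This is \cite[Corollary 6.7]{PI}.

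\begin{example}
We omit braces from the labels. We have
\[
\psi(e_1e_2)=b_1b_{23}+b_2b_{13}+b_3b_{12},
\]
which $\rho$ sends to $3!\,e_1e_2$. Let $y=(b_1b_3)b_2$, so that $\sigma=(1,3,2)$ in \eqref{eq:bullet}. Multiplying term by term gives
\[
\psi(e_1e_2)\bullet y=b_1(b_3b_2)+b_3(b_1b_2)+b_2(b_1b_3).
\]
This is $(e_1e_2)\circ y$: one removes a leaf of $y$ in all possible ways and multiplies it by the remaining tree.
\end{example}

\end{document}
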